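\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Existence of minimizers for arbitrary loads in the geometrically non-linear theory of shells with moderate rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the energy of Sanders' non-linear theory of non-shallow shells, with small rotations about the normal, has a minimizer for every dead load. The material may be anisotropic, and only a part of the boundary needs to be clamped. For a middle surface with finitely many umbilics, none of them on the free edge, minimizers exist for all loads if and only if the surface cannot be shortened across bands of planar geodesics. The proof uses the direct method, together with compensated compactness along the lines of curvature. A second theorem, with no condition on umbilics, covers all totally clamped shells whose Gauss map omits two antipodal points. We apply the results to doubly curved shells, shells of revolution and curved pipes.
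\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 74K25, 74G22, 74G65, 49J45.

\section{Introduction}

The theory of shells with small strains and moderate rotations, due to Sanders \cite{Sanders} and Koiter \cite{Koiter}, is a standard model for the buckling of shells that are not shallow. In its usual simplified form, the only non-linearity is the square of the rotation of the normal in the membrane strain. The energy is weakly lower semicontinuous, so the existence of minimizers is a question of coercivity. This question is delicate for large loads. Rotations of order $t$ can produce displacements of order $t^2$, and then the work of the load has the same order as the elastic energy.

For totally clamped plates, Rabier \cite{Rabier} proved existence for arbitrary loads. Giang and Mardare \cite{GM} extended his theorem to other boundary conditions. For shallow shells we refer to Vorovich \cite{Vorovich}, Bernadou and Oden \cite{BO}, and Giang and Nguyen \cite{GN}. In these models the rotation is the gradient of the normal displacement.

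In a non-shallow shell the rotation also contains the tangential displacement, and less is known. Destuynder \cite{Destuynder} proved existence for a totally clamped model of this type in two situations: for small loads and small Christoffel symbols, and for arbitrary loads provided that a certain non-linear differential system has only the zero solution. The closest result known to us is due to Giang \cite{Giang}. It holds for totally clamped shells of any shape, for loads close to a special linear family. Giang points out that coercivity without restrictions on the loads or on the geometry is unknown. The bending tensor in \cite{Giang} is the symmetric gradient of the rotation, so that Korn's inequality controls the rotation. The bending tensor of Sanders' theory also contains the drilling rotation, and this control is lost.

In the present work we give a geometric condition that is necessary and sufficient for the existence of minimizers under all loads, for generic middle surfaces with clamped and free edges. The only obstruction consists of bands foliated by planar geodesics, that is, pieces of Monge surfaces. For instance, a hyperbolic paraboloid has a minimizer under every load, however short its clamped edge. A toroidal pipe clamped at both ends has this property exactly when its bend angle is at most $\pi$. We also answer the coercivity question of \cite{Giang}: the answer is negative in general, and positive for all graphs.

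For the proof we rescale a sequence along which coercivity fails. This is the classical idea of recession analysis \cite{Rabier,Destuynder,BBGT}. Here the rescaled rotations need not be bounded in $H^1$. We show that each component in a principal frame is regular along its own line of curvature, and we identify the limit by the div--curl lemma of Murat and Tartar \cite{Murat}. Once coercivity is known, we conclude from the weak convergence of the strain measures and the convexity of the energy in these measures, as B\^{\i}rsan and Neff \cite{BN} do for 6-parameter shells.

In Section 2 we describe the model. Section 3 contains identities and estimates for the strain measures, and the definition of bands. The existence theorems are stated and proved in Section 4. Section 5 treats special geometries and related models.

\section{Shells with moderate rotations}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain. The middle surface is given by a $C^\infty$ immersion $x$ of a neighbourhood of $\overline\omega$ into $\R^3$. The clamped edge $\Gamma_0$ is a non-empty, relatively open subset of $\partial\omega$ with finitely many components. The free edge $\Gamma_1=\partial\omega\setminus\Gamma_0$ may be empty. We assume that $\partial\omega$ is of class $C^\infty$ near each point of $\Gamma_1$.

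We identify tangent vectors and covectors with their images in $\R^3$. Let $n$ be the unit normal, $D_X$ the directional derivative, and $\nabla$ the covariant derivative. The curvature tensor $b$ is defined by $D_Xn=-bX$, and its eigenvalues are $k_1,k_2$. A point is \emph{umbilic} if $k_1=k_2$, and \emph{flat} if $b=0$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the area element $dS$, and $\|\cdot\|=\|\cdot\|_2$. Constants $C$ never depend on the displacement.

Decompose a displacement as $\eta=u+wn$ with $u$ tangential. The linearized strain, rotation and change of curvature are
\begin{gather*}
\gamma(X,Y)=\tfrac12(X\cdot D_Y\eta+Y\cdot D_X\eta),\qquad \varphi(X)=n\cdot D_X\eta,\\
\rho(X,Y)=(\nabla_Y\varphi)(X)+bY\cdot D_X\eta .
\end{gather*}
Thus $\varphi=\nabla w+bu$, and $\rho=n\cdot\nabla^2\eta$ is symmetric. The strain tensor and the bending tensor of the model are \cite{Sanders,BS}
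\begin{equation}\label{EK}
E=\gamma+\tfrac12\,\varphi\otimes\varphi,\qquad K=\rho-\tfrac12(b\gamma+\gamma b).
\end{equation}
We put $\E(\eta)=\|E\|^2+\|K\|^2$. The admissible space is
\[
\V=\{\eta\in H^1(\omega,\R^3)\mid \varphi(\eta)\in H^1,\ \ \eta=0\text{ and }\varphi(\eta)=0\text{ on }\Gamma_0\},
\]
with the norm $\|\eta\|_\V=\|\eta\|_{H^1}+\|\varphi\|_{H^1}$. It is the usual space of clamped fields with $u\in H^1$ and $w\in H^2$. Korn's inequality on a surface \cite[Theorem 2.6-4]{Ciarlet} states that $\|\eta\|_\V\le C(\|\gamma\|+\|\rho\|)$ on $\V$. Hence
\begin{equation}\label{korn}
\|\eta\|_\V^2\le C\big(\E(\eta)+\|\varphi\|_4^4\big).
\end{equation}

\section{Strain and bending measures}

Let $(e_1,e_2)$ be an orthonormal tangent frame, and write $D_i=D_{e_i}$. Latin indices refer to this frame and are never summed implicitly. We set
\[
\varphi_{i|j}=(\nabla_{e_j}\varphi)(e_i),\qquad \Omega=\tfrac12(e_2\cdot D_1\eta-e_1\cdot D_2\eta).
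\]
The scalar $\Omega$ is the drilling rotation. Since $e_2\cdot D_1\eta=\gamma_{12}+\Omega$ and $e_1\cdot D_2\eta=\gamma_{12}-\Omega$, the definitions give
\begin{equation}\label{diag}
\varphi_{1|1}=K_{11}-b_{12}\Omega,\qquad \varphi_{2|2}=K_{22}+b_{12}\Omega .
\end{equation}
In a \emph{principal frame}, where $be_i=k_ie_i$, they also give
\[
\varphi_{1|2}=K_{12}+\tfrac12(k_1-k_2)\gamma_{12}-k_2\Omega,\qquad
\varphi_{2|1}=K_{12}-\tfrac12(k_1-k_2)\gamma_{12}+k_1\Omega .
\]
Consequently,
\begin{align}
\varphi_{1|2}+\varphi_{2|1}&=2K_{12}+(k_1-k_2)\Omega,\label{off1}\\
k_1\varphi_{1|2}+k_2\varphi_{2|1}&=(k_1+k_2)K_{12}+\tfrac12(k_1-k_2)^2\gamma_{12}.\label{off2}
\end{align}

In local coordinates $y=(y_1,y_2)$, let $\Def u$ be the matrix with entries $\frac12(\partial_\alpha u_\beta+\partial_\beta u_\alpha)$, where $u_\alpha$ are the covariant components of $u$. With summation over Greek indices,
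\begin{equation}\label{coord}
(\Def u)_{\alpha\beta}=\gamma_{\alpha\beta}+\Gamma^\sigma_{\alpha\beta}u_\sigma+b_{\alpha\beta}w,
\qquad \partial_\alpha w=\varphi_\alpha-b_\alpha^\sigma u_\sigma .
\end{equation}
The cofactor matrix of a Euclidean Hessian $\partial^2F$ is divergence free. Therefore
\begin{equation}\label{airy}
\int \cof\partial^2F:\Def u\;dy=0
\end{equation}
for all $u\in H^1_{\rm loc}(\R^2,\R^2)$ and all $F\in C^{1,1}(\R^2)$ with compact support.

\subsection{Two estimates}

\begin{lemma}\label{weak}
For all $\eta\in\V$ we have $\|\eta\|+\|\eta\|_{L^1(\partial\omega)}\le C(\|\gamma\|_1+\|\varphi\|_1)$.
\end{lemma}

\begin{proof}
The space $LD(\omega)=\{u\in L^1\mid\Def u\in L^1\}$ embeds continuously into $L^2$ and compactly into $L^1$, and it has a continuous trace in $L^1(\partial\omega)$; see \cite{Temam,Babadjian}. By \eqref{coord}, the norm of $(u,w)$ in $LD\times W^{1,1}$ is at most $C(\|\gamma\|_1+\|\varphi\|_1+\|\eta\|_1)$. If the last term could not be omitted, compactness would give a non-zero element $\eta$ of this space with $\gamma=0$, $\varphi=0$ and zero trace on $\Gamma_0$.

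By \eqref{coord} and Korn's inequality, $\eta\in H^1$. For a positively oriented frame we have $d\eta=\Omega\, n\times dx$. The tangential part of the identity $d(d\eta)=0$ gives $d\Omega=0$. Since $\eta$ vanishes on an arc, the constant $\Omega$ is zero. Hence $\eta=0$, a contradiction.
\end{proof}

\begin{lemma}\label{strong}
For all $\eta\in\V$ we have $\|\eta\|_\V\le C\big(1+\E(\eta)+\|\varphi\|^2\big)^{5/2}$.
\end{lemma}

\begin{proof}
Let $f\in H^1$ have bounded support in a plane or a half-plane, and let $a$ be any unit vector. On each line parallel to $a$ we have $\sup f^2\le2\int|f||\partial_af|$, and similarly on the perpendicular lines. Multiplying and integrating, we obtain Ladyzhenskaya's inequality in the form
\begin{equation}\label{lady}
\|f\|_4^4\le4\,\|f\|^2\,\|\partial_af\|\,\|\nabla f\| .
\end{equation}

Put $N=\|\eta\|_\V$ and $\Lambda=1+\E+\|\varphi\|^2$. For small $\varepsilon>0$ choose discs of radius $\varepsilon$, with centres $p_j\in\overline\omega$ and uniformly bounded overlap. Choose cut-off functions $0\le\chi_j\le1$ supported in them, with $|\nabla\chi_j|\le C/\varepsilon$ and $\sum\chi_j^4\ge1$ on $\omega$. On the $j$-th disc, rotate a fixed smooth orthonormal frame by a constant angle so that it is principal at $p_j$. Then $|b_{12}|\le C\varepsilon$ on the disc. By \eqref{diag}, the function $f=\chi_j\varphi_i$ satisfies
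\[
\|D_if\|\le C(\Lambda^{1/2}/\varepsilon+\varepsilon N),\qquad \|\nabla f\|\le C(\Lambda^{1/2}/\varepsilon+N).
\]
If the disc misses $\Gamma_1$, extend $f$ by zero. Otherwise, straighten the boundary by one of finitely many fixed charts. In both cases, freezing the coefficients of $D_i$ at $p_j$ produces an error of at most $C\varepsilon\|\nabla f\|$. We apply \eqref{lady}, sum over $i$ and $j$, and use \eqref{korn}:
\[
N^2\le C\Lambda\big(\varepsilon N^2+\Lambda^{1/2}N/\varepsilon+\Lambda/\varepsilon^2\big).
\]
Taking $\varepsilon=c/\Lambda$ with $c$ small gives $N^2\le C(\Lambda^{5/2}N+\Lambda^4)$, and the assertion follows.
\end{proof}

\subsection{Bands and collapsible shells}

\begin{definition}
Let $P$ be a circle or a compact interval. Let $\Phi:[0,1]\times P\to\overline\omega\setminus\overline{\Gamma_0}$ be a smooth embedding with $\Phi^{-1}(\partial\omega)=[0,1]\times\partial P$, and let $(s,p)$ be the resulting coordinates on its image. The image is a \emph{band} if the unit vector $e=\nabla s/|\nabla s|\in\R^3$ depends only on $s$. The curves $s=\mathrm{const}$ are its \emph{sections}.
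\end{definition}

Thus each section lies in a plane that meets the surface orthogonally along it. A section is a geodesic, and it is either closed or has both ends on the free edge. Let $\tau$ be its unit tangent and put $A=1/|\nabla s|$. From $D_\tau e=0$ and $D_ee=e'(s)/A$ we see that $(e,\tau)$ is a principal frame, with
\begin{equation}\label{k1}
k_1=n\cdot e'(s)/A .
\end{equation}

\begin{definition}\label{coll}
The shell is \emph{collapsible} if there are a non-empty, at most countable family of bands $B_j$ with disjoint interiors, and a field $\zeta\in W^{1,1}(\omega,\R^3)$ with zero trace on $\Gamma_0$, such that
\[
d\zeta=-M_j(s)\,e_j(s)\,ds\ \text{ in }B_j,\qquad d\zeta=0\ \text{ a.e.\ outside }\textstyle\bigcup_jB_j .
\]
Here $e_j$ is the vector $e$ of $B_j$, and $M_j$ is continuous and positive on $(0,1)$.
\end{definition}

The field $\zeta$ shortens the bands, and translates the sections and the remaining parts of the shell. The next lemma provides rotations that compensate for this shortening in the strain tensor $E$.

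\begin{lemma}\label{rot}
Consider a band with at most finitely many flat points, and an open interval $J\subset(0,1)$. There are a non-zero $\mu\in C_c^\infty(J)$ and a smooth $\xi\in\V$, supported in the band, such that $\varphi(\xi)=\mu(s)A^{-1/2}e$.
\end{lemma}

\begin{proof}
For $\xi=u_1e+u_2\tau+wn$ the equations to be solved are
\begin{equation}\label{roteq}
D_ew+k_1u_1=\mu A^{-1/2},\qquad D_\tau w+k_2u_2=0 .
\end{equation}
If $e'=0$ on $J$, then $x\cdot e$ is a function of $s$ with derivative $A$, so $A=A(s)$. We take $u_1=u_2=0$, any non-zero $w\in C_c^\infty(J)$, and $\mu=w'A^{-1/2}$.

Otherwise, shrink $J$ so that $e'\ne0$ and $b\ne0$ over $J$. At a zero of $q=n\cdot e'=Ak_1$, the vector $e'$ is parallel to $\tau$ and $k_2\ne0$. Hence $D_\tau q=-k_2\,\tau\cdot e'\neq0$ there. After shrinking $J$ again, the zero set of $q$ consists of finitely many smooth graphs $p=p_l(s)$. (If $P$ is an interval, we first extend $q$ and $A$ slightly beyond its ends.) We may also choose cut-off functions $\chi_l(p)$ with disjoint supports, equal to $1$ near $p_l(J)$, such that $k_2\ne0$ on their supports.

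Choose $\mu\ne0$ subject to the finitely many conditions $\int\mu(s)A(s,p_l(s))^{1/2}ds=0$, and put
\[
w=\sum_l\chi_l(p)\int_0^s\mu(\sigma)\,A(\sigma,p_l(\sigma))^{1/2}\,d\sigma .
\]
The second equation in \eqref{roteq} has a smooth solution $u_2$, because $k_2\neq0$ on the support of $w$. The function $\mu A^{-1/2}-D_ew$ vanishes at the zeros of $k_1$, which are simple. Thus the first equation has a smooth solution $u_1$. All three components have compact support in $s\in J$.
\end{proof}

\section{Variational formulation}

Let the strain energy density $W(y,E,K)$ be measurable in $y$ and convex in $(E,K)$, and assume that
\begin{equation}\label{growth}
c_0(|E|^2+|K|^2)\le W(y,E,K)\le C_0(|E|^2+|K|^2),\qquad c_0>0 .
\end{equation}
This includes isotropic, orthotropic and layered shells. A \emph{load} is a functional
\[
L(\eta)=\int_\omega(f\cdot\eta+c\cdot\varphi)\,dS+\int_{\Gamma_1}g\cdot\eta\,dl,\qquad f,c\in L^2(\omega),\quad g\in L^\infty(\Gamma_1).
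\]
By Lemma \ref{weak} and \eqref{EK},
\begin{equation}\label{load}
|L(\eta)|\le C\big(1+\E(\eta)^{1/2}+\|\varphi\|^2\big).
\end{equation}
For a load factor $\lambda\ge0$ we consider the problem of minimizing
\[
I_\lambda(\eta)=\W(\eta)-\lambda L(\eta)\quad\text{over }\V,\qquad\text{where}\quad \W(\eta)=\int_\omega W(y,E,K)\,dS .
\]

\subsection{Main result: Existence of minimizers}

We use two hypotheses on the middle surface.
\begin{itemize}
\item[(H1)] The umbilics in $\omega$ form a set of zero area.
\item[(H2)] There is a finite set $Z\subset\omega\cup\Gamma_0$ such that every point of $\overline\omega\setminus Z$ has a neighbourhood in $\R^2$ with a smooth principal frame.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] For every load there is a number $\lambda^*\in(0,\infty]$ such that $I_\lambda$ has a minimizer for $0\le\lambda<\lambda^*$ and is unbounded from below for $\lambda>\lambda^*$.
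\item[\rm(ii)] If the shell is not collapsible, then $\lambda^*=\infty$ for every load.
\item[\rm(iii)] If the shell is collapsible and has at most finitely many flat points, then $\lambda^*<\infty$ for some load with $f$ smooth, $c=0$ and $g=0$.
\end{itemize}
In particular, a shell with finitely many umbilics, none of them on $\Gamma_1$, has a minimizer for every load if and only if it is not collapsible.
\end{theorem}

\begin{remark}
The criterion depends only on the middle surface and on the clamped edge. It does not involve the material or the thickness. If $W$ is a quadratic form, the minimizers are weak solutions of the equilibrium equations.
\end{remark}

\begin{proof}
In Steps 1--5 we consider a sequence in $\V$, with its index suppressed, such that
\begin{equation}\label{seq}
t:=\|\varphi(\eta)\|\to\infty,\qquad \E(\eta)\le Ct^2,
\end{equation}
and we show that the shell is collapsible. Subsequences are not relabeled. Put
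\[
\psi=t^{-1}\varphi(\eta),\qquad v=t^{-2}\eta,\qquad \hat E=t^{-1}E(\eta),\qquad \hat K=t^{-1}K(\eta).
\]
Then $\|\psi\|=1$, the tensors $\hat E,\hat K$ are bounded in $L^2$, and
\begin{equation}\label{resc}
\gamma(v)=-\tfrac12\psi\otimes\psi+t^{-1}\hat E,\qquad\varphi(v)=t^{-1}\psi .
\end{equation}
In these steps $u$ and $w$ denote the tangential and normal parts of $v$. By Lemma \ref{weak} and \eqref{coord}, $v$ is bounded in $L^2$, $\Def u$ in $L^1$, and $w$ in $H^1$. We may assume that $v\rightharpoonup\zeta$ in $L^2$. Lemma \ref{strong} gives the rough bound
\begin{equation}\label{rough}
\|\psi\|_{H^1}\le Ct^4 .
\end{equation}

\emph{Step 1: Local estimates.} Let $U=(\omega\cup\Gamma_0)\setminus Z$. Each point of $U$ has a neighbourhood $Q$, disjoint from $Z\cup\Gamma_1$, which is a rectangle in curvature-line coordinates:
\[
\partial_ix=A_ie_i,\qquad A_i>0,\qquad be_i=k_ie_i .
\]
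If $Q$ meets $\Gamma_0$, we extend all fields by zero to $Q\setminus\omega$. This preserves their $H^1$ regularity. By \eqref{diag} and \eqref{off2}, the quantities
\begin{equation}\label{bdd}
D_1\psi_1,\qquad D_2\psi_2,\qquad k_1D_2\psi_1+k_2D_1\psi_2+\tfrac t4(k_1-k_2)^2\psi_1\psi_2
\end{equation}
are bounded in $L^2(Q)$.

Let $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, and put $Y=\|\chi\psi\|_4$. Korn's inequality for compactly supported fields, together with \eqref{coord} and \eqref{resc}, gives
\[
\|\chi^2v\|_4\le C\|\chi^2v\|_{H^1}\le C(1+Y^2).
\]
Multiply the identity $\frac12\psi_i^2=t^{-1}\hat E_{ii}-e_i\cdot D_iv$ by $\chi^4\psi_i^2$ and integrate by parts. The only derivative of $\psi$ that appears is $D_i\psi_i$, and we find
\[
\int\chi^4\psi_i^4\,dS\le CY^2(1+\|v\|)+CY\|D_i\psi_i\|_{L^2(Q)}\|\chi^2v\|_4 .
\]
Thus $Y^4\le C(1+Y^3)$. Hence $\psi$ is bounded in $L^4_{\rm loc}(Q)$, and $v$ is bounded in $H^1_{\rm loc}(Q)$.

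Next, multiply the third quantity in \eqref{bdd} by $\chi\psi_1\psi_2$ and integrate. Its first term gives $\frac12\int\chi k_1\psi_2D_2(\psi_1^2)\,dS$. After an integration by parts, this is bounded by the $L^4$ estimate and the bound on $D_2\psi_2$. The second term is treated in the same way. Therefore
\begin{equation}\label{prod}
\int\chi\,(k_1-k_2)^2\psi_1^2\psi_2^2\,dS\le C/t .
\end{equation}

\emph{Step 2: The local form of the limit.} Let $m_i\ge0$ be the weak limit of $\frac12\psi_i^2$ in $L^2_{\rm loc}(Q)$. The derivatives $\partial_i(\psi_i^2)$ are bounded in $L^{4/3}_{\rm loc}$, and hence precompact in $H^{-1}_{\rm loc}$. We apply the div--curl lemma \cite{Murat} to the field $(\psi_1^2,0)$, whose divergence is precompact, and the field $(\psi_2^2,0)$, whose curl is precompact. It gives $\psi_1^2\psi_2^2\to4m_1m_2$ in distributions. By \eqref{prod} and (H1),
\begin{equation}\label{zero}
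m_1m_2=0\ \text{ a.e.},\qquad\psi_1\psi_2\rightharpoonup0 .
\end{equation}
By \eqref{off1}, $(k_1-k_2)\Omega(v)=t^{-1}(\psi_{1|2}+\psi_{2|1}-2\hat K_{12})$ tends to zero in distributions. So $\Omega(\zeta)=0$, again by (H1). Passing to the limit in \eqref{resc} now yields
\begin{equation}\label{lim}
\partial_i\zeta=-m_iA_ie_i,\qquad i=1,2 .
\end{equation}

In curvature-line coordinates, $\partial_2e_1=(\partial_1A_2/A_1)e_2$ and $\partial_1e_2=(\partial_2A_1/A_2)e_1$. The equality of the mixed derivatives of $\zeta$ therefore reads
\[
\partial_2(m_1A_1)=m_2\,\partial_2A_1,\qquad\partial_1(m_2A_2)=m_1\,\partial_1A_2 .
\]
In the first equation, the left side is an $L^2_{\rm loc}$ function that vanishes a.e.\ on $\{m_1=0\}$. The right side vanishes a.e.\ on $\{m_1>0\}$, by \eqref{zero}. So both sides vanish, and $m_1A_1$ depends only on $y_1$. This function of $y_1$ is continuous, because $\partial_1m_1\in L^{4/3}_{\rm loc}$. Likewise, $m_2A_2$ is a continuous function of $y_2$. Their product is zero on a rectangle, so one of them vanishes identically. After exchanging the indices if necessary, we have on $Q$
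\begin{equation}\label{rect}
m_2=0,\qquad\zeta=\zeta(y_1),\qquad\zeta'(y_1)=-M(y_1)\,e_1,
\end{equation}
with $M\ge0$ continuous. In particular, $e_1$ is constant on every segment $y_1=\mathrm{const}$ on which $M>0$.

By a diagonal argument this holds near every point of $U$. Thus $\zeta$ is of class $C^1$ on $U$ and vanishes on $\Gamma_0\setminus Z$. Moreover $\int|d\zeta|\,dS\le\frac12$. Since $Z$ is finite, $\zeta$ belongs to $W^{1,1}(\omega)$ and has zero trace on $\Gamma_0$.

\emph{Step 3: The limit is not zero.} The measures $|\psi|^2dS$ converge weakly to a probability measure $\sigma$ on $\overline\omega$, and $\sigma=2|d\zeta|\,dS$ on $U$. We show that $\sigma(Z\cup\Gamma_1)=0$.

Let $z\in Z$. Take a cut-off function $\chi\ge0$ supported in the disc $D_\delta$ of radius $\delta$ about $z$, with $\chi(z)=1$ and $|\nabla\chi|\le C/\delta$. Multiply the trace of \eqref{resc} by $\chi$, integrate by parts, and pass to the limit. This gives $\sigma(\{z\})\le C\|\zeta\|_{L^2(D_\delta)}$, which tends to zero with $\delta$.

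Near a point of $\Gamma_1$ choose coordinates in which $\omega=\{y_2>0\}$. Let $h$ vanish on $(-\infty,0]$, with $h''=1_{(0,\delta)}$. We use \eqref{airy} with $F=\chi(y)h(y_2)$, where $\chi\ge0$ is a fixed cut-off function. Since $|h|+|h'|\le C\delta$ on its support,
\[
\Big|\int_{0<y_2<\delta}\chi\,(\Def u)_{11}\,dy\Big|\le C\delta .
\]
By \eqref{coord} and \eqref{resc}, $(\Def u)_{11}+\frac12\psi(\partial_1)^2$ is bounded in $L^2$. Hence
\[
\int_{0<y_2<\delta}\chi\,\psi(\partial_1)^2\,dy\le C\sqrt\delta .
\]
One principal direction $e_i$ is transversal to the boundary, and $D_i\psi_i$ is bounded in $L^2$ by \eqref{diag}. If the support of $\chi$ is small, integration along the integral curves of $e_i$ gives $\int_{0<y_2<\delta}\chi\psi_i^2\,dy\le C\delta$. The vectors $\partial_1$ and $e_i$ are independent, so $\sigma(\Gamma_1)=0$.

It follows that the set $\cO=\{y\in U\mid d\zeta(y)\ne0\}$ is not empty. It is an open subset of $\omega$, because the extension of $\zeta$ by zero is of class $C^1$ near $\Gamma_0\setminus Z$.

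By \eqref{rect}, the line field $\ker d\zeta$ defines a smooth foliation of $\cO$ by lines of curvature. We call its maximal integral curves \emph{leaves}. Along a leaf, both $\zeta$ and the unit conormal $e\in\R^3$ are constant, so every leaf is a geodesic. A leaf lies in a set of the form $\{y\in\overline\omega\mid x\cdot e=\mathrm{const},\ n\cdot e=0\}$. This is a compact subset of the regular part of a level curve of $x\cdot e$. Hence a leaf is either a closed curve or an arc of finite length. By \eqref{rect}, an arc cannot end in $U$. Its ends therefore lie in $Z\cup\Gamma_1$.

\emph{Step 4: Only countably many leaves end in $Z$.} Suppose the contrary. Then there are a point $z\in Z$ and a short curve in $\cO$, orthogonal to the leaves and with parameter $s$, with the following property. If $\Psi(s,\cdot)$ denote the unit speed geodesics that leave this curve orthogonally to one side, then for uncountably many $s$ the leaf $\Psi(s,\cdot)$ ends at $z$, at a time $\ell(s)$.

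One of the pairs $(s,\ell(s))$, say $(s_0,\ell_0)$, is a limit of others. So $\Psi$ is not injective near this pair, and the normal Jacobi field $\partial_s\Psi(s_0,\cdot)$ vanishes at $\ell_0$. This zero is simple. Hence, for all $s$ near $s_0$, the field $\partial_s\Psi(s,\cdot)$ vanishes near $\ell_0$. It cannot vanish while the geodesic is still a leaf, because the foliation is smooth. The leaf with parameter $s$ therefore ends no later than at time $\ell_0+o(1)$. The arc $\Psi(s_0,[0,\ell_0])$ has positive distance from $\Gamma_1\cup(Z\setminus\{z\})$, so this leaf also ends at $z$.

We now use geodesic normal coordinates $y$ at $z$, with polar coordinates $(r,\theta)$. We have shown that the rays of some open sector $\{0<r<r_0,\ \theta\in J\}$ lie in leaves, and we may take $r_0<1/2$. The metric is $dr^2+A^2d\theta^2$ with $A=r+O(r^3)$. By Step 2, there is a continuous function $M>0$ on $J$ such that, locally in the sector,
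\begin{equation}\label{fan}
\zeta'(\theta)=-M(\theta)\,e(\theta),\qquad\tfrac12\psi\otimes\psi\rightharpoonup MA\,d\theta\otimes d\theta .
\end{equation}
The rays are both geodesics and lines of curvature. Thus \eqref{diag} gives $\partial_r\big(\psi(\partial_r)\big)=\hat K(\partial_r,\partial_r)$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{log}
\int_J\psi(\partial_r)^2\,d\theta\le C\log(1/r),\qquad0<r<r_0 .
\end{equation}

Fix a non-zero function $0\le\chi\in C_c^\infty(J)$. Fix also a smooth function $h$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ we apply \eqref{airy} with
\[
F=r\chi(\theta)\,h(r/\delta)\big(1-h(r/\varepsilon)\big),\qquad\varepsilon=t^{-18}.
\]
The matrix $\Sigma=\cof\partial^2F$ satisfies $|\Sigma|\le C/r$. For $2\varepsilon<r<\delta$ it equals $r^{-1}(\chi+\chi'')\,\partial_r\otimes\partial_r$. The Christoffel symbols are $O(r)$, so
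\[
\Def u=-\tfrac12\psi\otimes\psi+t^{-1}\hat E+O(r|u|+|w|).
\]
The contributions to $\int\Sigma:\Def u\,dy=0$ are estimated as follows.
\begin{itemize}
\item The terms with $u$ and $w$ contribute at most $C\sqrt\delta$, since $u$ is bounded in $L^2$ and $w$ in $L^4$.
\item The term with $\hat E$ contributes at most $Ct^{-1}|\log\varepsilon|^{1/2}$, which tends to zero.
\item On $\{\varepsilon<r<2\varepsilon\}$, the term $\psi\otimes\psi$ contributes at most $C\varepsilon^{1/2}\|\psi\|_8^2\le C/t$, by \eqref{rough}.
\item On $\{2\varepsilon<r<\delta\}$, it contributes at most $C\delta\log(1/\delta)$, by \eqref{log}.
\end{itemize}
On the remaining set $\{\delta<r<2\delta\}$ we use \eqref{fan} and $\Sigma:d\theta\otimes d\theta=r^{-2}\partial_r^2F$. In the limit $t\to\infty$ we obtain
\[
\Big|\int_J\chi M\int_\delta^{2\delta}\partial_r^2\big(r\,h(r/\delta)\big)\,\frac Ar\,dr\,d\theta\Big|\le C\sqrt\delta .
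\]
The inner integral is $-1+O(\delta^2)$. Letting $\delta\to0$ gives $\int\chi M\,d\theta=0$, a contradiction.

\emph{Step 5: The shell is collapsible.} Call a leaf \emph{regular} if it is closed, or if both of its ends meet $\partial\omega\setminus\overline{\Gamma_0}$ transversally.

Near a point of $\Gamma_1$ there are curvature-line coordinates. By (H1), the two principal line fields are unique. So a leaf that ends there coincides near its end with a line $y_i=\mathrm{const}$. The values of the constant for which this line is tangent to $\partial\omega$, or meets the finite set $\overline{\Gamma_0}\cap\Gamma_1$, form a null set by Sard's theorem. Since the foliation is smooth, the corresponding leaves cover zero area. Together with Step 4, this shows that the regular leaves cover almost all of $\cO$.

Every regular leaf is an interior section of a band made of regular leaves and their ends. For a closed leaf, $\zeta\cdot e$ is a first integral with non-zero gradient near the leaf, so the neighbouring leaves are closed. For an arc, the neighbouring lines of curvature are arcs in $\omega\setminus Z$ with transversal ends. They meet $\cO$, so they are leaves by \eqref{rect}.

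Countably many such bands cover all regular leaves. Remove from each of them the preceding ones. What remains is a countable union of sub-bands, up to countably many leaves. We obtain bands with disjoint interiors that cover almost all of $\cO$. By \eqref{rect}, these bands and the field $\zeta$ satisfy Definition \ref{coll}.

\emph{Step 6: Proof of {\rm(i)} and {\rm(ii)}.} We first show that
\begin{equation}\label{quad}
\|\varphi(\eta)\|^2\le C\big(1+\E(\eta)\big)\qquad\text{for all }\eta\in\V .
\end{equation}
Otherwise there is a sequence \eqref{seq} with $\hat K\to0$ in $L^2$. In a rectangle where \eqref{rect} holds, $\psi_2\to0$ in $L^2_{\rm loc}$. Since $D_1\psi_1=\hat K_{11}+O(|\psi_2|)$, it follows that $D_1m_1=0$. So $m_1=M(y_1)/A_1$ is either positive everywhere or zero everywhere in the rectangle. Hence $\cO$ is open and closed in the connected set $U$. This is impossible, because $\cO$ is non-empty and does not meet $\Gamma_0$.

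If $L=0$, the zero field is a minimizer. Otherwise define
\[
\lambda^*=\liminf_{L(\eta)\to+\infty}\frac{\W(\eta)}{L(\eta)} .
\]
By \eqref{growth}, \eqref{load} and \eqref{quad}, $\lambda^*>0$. For $\lambda>\lambda^*$ the functional $I_\lambda$ is unbounded from below, by the definition of $\lambda^*$.

Let $0\le\lambda<\lambda^*$. On the non-empty set $\{I_\lambda\le0\}$ we have $\W\le\lambda L$. So $L$ is bounded from above there, and $\E$ is bounded. By \eqref{quad} and Lemma \ref{strong}, this set is bounded in $\V$. Thus there is a minimizing sequence that converges weakly in $\V$ to some $\hat\eta$. Its rotations converge strongly in $L^4$. Hence its tensors $E$ and $K$ converge weakly in $L^2$ to those of $\hat\eta$. Since $W$ is convex and $L$ is weakly continuous, $\hat\eta$ is a minimizer. This proves (i).

If $\lambda^*<\infty$, there is a sequence with $L(\eta)\to\infty$ and $\E(\eta)\le CL(\eta)$. By \eqref{load} it satisfies \eqref{seq}, so the shell is collapsible. This proves (ii).

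\emph{Step 7: Proof of {\rm(iii)}.} Let $B_j$, $M_j$ and $\zeta$ be as in Definition \ref{coll}. We first replace the $M_j$ by finitely many squares of functions from Lemma \ref{rot}.

Let $\mathcal H$ be the quotient of the space of integrable 1-forms on $\omega$ by the closed subspace $\{dF\mid F\in W^{1,1}(\omega),\ F=0\text{ on }\Gamma_0\}$. A form $a(s)\,ds$ on $B_j$, extended by zero, belongs to this subspace if $\int a\,ds=0$. Its class is therefore $(\int a\,ds)\,c_j$ for some $c_j\in\mathcal H$. Each $c_j$ is represented by a smooth closed form that vanishes near $\overline{\Gamma_0}$. The class of such a form is determined by its integrals over finitely many fixed loops and paths joining the components of $\Gamma_0$. So the $c_j$ span a space of finite dimension.

Put $V_j(s)=e_j(s)\otimes c_j$ for $0<s<1$, and let $\mathcal Y$ be the span of all these vectors. Since $d\zeta$ has zero class,
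\[
\sum_j\int_0^1M_j(s)V_j(s)\,ds=0 .
\]
A linear functional that is non-negative on all $V_j(s)$ must therefore vanish on all of them. Hence they generate $\mathcal Y$ as a convex cone. Choose finitely many distinct sections, at least one, whose vectors already generate $\mathcal Y$ as a convex cone. This property persists under small perturbations within $\mathcal Y$, and it implies a linear relation with positive coefficients.

Apply Lemma \ref{rot} on small disjoint parameter intervals around these sections, and let $(\mu_l,\xi_l)$ be the resulting pairs, in the bands $B_{j_l}$. After multiplying each pair by a positive constant, we have $\sum_l\int\mu_l^2V_{j_l}\,ds=0$. So there is a smooth field $\tilde\zeta\ne0$, vanishing on $\Gamma_0$, with
\[
d\tilde\zeta=-\tfrac12\sum_l\mu_l^2\,e_{j_l}\,ds=-\tfrac12\,\varphi(\xi)\otimes\varphi(\xi),\qquad\xi=\sum_l\xi_l .
\]
Then $\varphi(\tilde\zeta)=0$ and $\Omega(\tilde\zeta)=0$. By \eqref{diag} and \eqref{off1}, also $K(\tilde\zeta)=0$. The displacements $\eta_t=t^2\tilde\zeta+t\xi\in\V$ therefore satisfy exactly
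\[
E(\eta_t)=t\,\gamma(\xi),\qquad K(\eta_t)=t\,K(\xi).
\]
For the force density $f=\tilde\zeta$ we get $I_\lambda(\eta_t)\le(C-\lambda\|\tilde\zeta\|^2)\,t^2-\lambda tL(\xi)$. If $\lambda$ is large, this tends to $-\infty$ as $t\to\infty$. This proves (iii).
\end{proof}

\subsection{Totally clamped shells with arbitrary umbilics}

The next result requires neither (H1) nor (H2). It applies in particular to every graph, however steep.

\begin{theorem}\label{graph}
Let $\Gamma_0=\partial\omega$. Assume that there is a unit vector $a_0$ with $n\ne\pm a_0$ on $\overline\omega$. Then $I_\lambda$ has a minimizer for every load and every $\lambda\ge0$.
\end{theorem}

\begin{proof}
For a unit vector $a$ near $a_0$, the field $X=a-(a\cdot n)n=\nabla(x\cdot a)$ has no zero in $\overline\omega$. Its trajectories therefore stay in $\omega$ for a uniformly bounded time. For $y\in\omega$ put $q(y)=\exp(-\int\dv X)$, where the integral is taken in time along the trajectory, from its last entry into $\omega$ up to $y$. The function $q$ is measurable and lies between two positive constants. In flow-box coordinates one sees that $\dv(qX)=0$ in $\omega$ in the sense of distributions.

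For $\eta\in\V$ we have
\[
D_X(\eta\cdot a)=E(X,X)-\tfrac12\varphi(X)^2+(a\cdot n)\,\varphi(X).
\]
Multiply by $q$ and integrate. The left side gives zero, since $\eta\cdot a\in H^1_0(\omega)$. Hence $\|\varphi(X)\|^2\le C(1+\|E\|)$. Three linearly independent vectors $a$ give fields $X$ that span every tangent plane, so
\[
\|\varphi\|^2\le C(1+\|E\|).
\]
By \eqref{load}, $|L|\le C(1+\E^{1/2})$. Thus $\E$ and $\|\varphi\|$ are bounded on $\{I_\lambda\le0\}$. We conclude with Lemma \ref{strong}, as in Step 6.
\end{proof}

\section{Applications of the theorems and discussion}

To apply Theorem \ref{main}, one looks for families of lines of curvature that are also geodesics.

\subsection{Doubly curved shells}

Consider a totally clamped shell with nowhere vanishing Gaussian curvature. A section of a band would be a closed plane curve, with normal $n$ in its plane. Then $\oint n\,dl=0$, so $k_1$ would vanish somewhere by \eqref{k1}. Thus there are no bands. A surface of negative curvature has no umbilics, so \emph{every totally clamped shell of negative Gaussian curvature has a minimizer for every load}. The same holds for positive curvature under (H1) and (H2).

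Next, let the middle surface lie in a quadric $x\cdot Qx+2q\cdot x=\mathrm{const}$ of non-zero Gaussian curvature, where the symmetric matrix $Q$ has three distinct eigenvalues. Along a section, both $x\cdot e$ and $x\cdot Qe$ are constant. A section is not straight, because $k_2\ne0$. So $e(s)$ is an eigenvector of $Q$, and is therefore constant. By \eqref{k1} this contradicts $k_1\ne0$. Hence hyperbolic paraboloids and triaxial ellipsoids have minimizers for all loads and every clamped edge. For the ellipsoid we require that its four umbilics avoid $\Gamma_1$.

\subsection{Shells of revolution}

Consider a shell of revolution without umbilics, bounded by two parallels, of which one is clamped and the other is free. A meridian is not a section, since it reaches $\Gamma_0$. The parallels form a band only on a cylindrical part, and such a band makes the shell collapsible. So minimizers exist for all loads if and only if the shell contains no cylindrical part. Truncated cones and hyperboloidal towers satisfy this condition.

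Clamping the whole boundary does not always prevent collapse. A circular cylinder closed at one end by a smooth cap, and clamped at the other end, is collapsible: the field $\zeta$ shortens the cylinder and translates the cap.

\subsection{Curved pipes}

Consider the part of a torus of revolution between the meridian circles $s=0$ and $s=\alpha<2\pi$, clamped at both ends. It has no umbilics. The sections of its bands are the meridian circles, with $e(s)=(-\sin s,\cos s,0)$. Collapsibility requires
\[
\int_0^\alpha M(s)\,e(s)\,ds=0
\]
for some non-zero $M\ge0$. For $\alpha\le\pi$ this is impossible, since $e(s)\cdot e(\alpha/2)>0$ on $(0,\alpha)$. For $\alpha>\pi$ we take $M=1$ on two short intervals that differ by a shift of $\pi$. Hence \emph{minimizers exist for all loads if and only if $\alpha\le\pi$.}

\subsection{Related models}

In Destuynder's model, as formulated in \cite{Giang}, the tensor $K$ is replaced by $\sym\nabla\varphi$. We keep the sign in $\varphi=\nabla w+bu$, for which translations are strain free. Step 7 applies unchanged, since $\varphi(\tilde\zeta)=0$. So the energy of a totally clamped shell need not be coercive, or even bounded from below; a pipe with $\alpha>\pi$ is an example. Theorem \ref{graph} also remains true. Indeed, bounds on $\E$ and $\|\varphi\|$ now give a bound on $\|\varphi\|_{H^1}$ by Korn's inequality, and then a bound on $\|\eta\|_\V$ by \eqref{coord}, Lemma \ref{weak} and Korn's inequality again.

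\begin{remark}
In the shallow shell model of Donnell, Mushtari and Vlasov, the strain measures are $E=\gamma+\frac12\nabla w\otimes\nabla w$ and $K=\nabla^2w$. For totally clamped shells, existence under arbitrary forces is proved in \cite{GN} for surfaces close to a plane, and the general case is stated there as open. For smooth surfaces it follows from a trace argument of the kind used for plates in \cite{GM}; compare also \cite{Vorovich}. The divergence theorem gives
\[
\tfrac12\|\nabla w\|^2=\int_\omega(\tr E+w\tr b)\,dS .
\]
So $\|w\|_{H^1}^2+\|w\|_{H^2}\le C(1+\E^{1/2})$. The Riemannian Korn inequality $\|u\|_{H^1}\le C\|\sym\nabla u\|$ on $H_0^1$ \cite{CJ} then yields
\[
\|u\|_{H^1}\le C\big(\|E\|+\|w\|+\|w\|_{H^1}\|w\|_{H^2}\big)\le C(1+\E^{3/4}).
\]
Thus this energy is coercive, and has a minimizer, for every middle surface and every load.
\end{remark}

\begin{remark}
Theorem \ref{main} makes no assertion at $\lambda=\lambda^*$. It does not cover corners on the free edge, or surfaces with planar or spherical regions. We have also not treated the version of Sanders' theory in which $\Omega^2$ is retained in the strain tensor. Finally, a finite $\lambda^*$ excludes global minimizers for $\lambda>\lambda^*$, but it does not exclude other equilibria.
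\end{remark}

\end{document}
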